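\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfo}{\mathbf{0}}
\newcommand{\indic}{\boldsymbol{1}}
\newcommand{\innprod}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A short proof of the recurrence classification for a reversible
system of interacting random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janson, Shcherbakov and Volkov determined when a system of random walks with
log-linear interaction on a finite graph is positive recurrent, null recurrent
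or transient. We give a short, self-contained proof of their theorem, including
the critical and hard-core cases. Transience at and above the spectral
threshold is obtained by following the largest birth rate. Null recurrence is
obtained from the fact that the coordinates which dominate their neighbours
form an independent set.
\end{abstract}

\noindent{\bf Keywords:} Markov chain, recurrence, transience, electric
network, greedy path, largest eigenvalue, independence number.

\noindent{\bf Subject classification:} 60K35, 60J27

\section{Introduction}\label{intro}

Fix a simple graph $G$, not necessarily connected, on the vertex set
$\{1,\dots,n\}$, where $n\ge1$. Denote its adjacency matrix by $A$, and the
unit vectors of $\R^n$ by $\bfe_1,\dots,\bfe_n$. Given parameters $\alpha$ and
$\beta$, put
\begin{equation}\label{U}
U_i(x):=\alpha x_i+\beta(Ax)_i,\qquad x\in\Z_+^n,
\end{equation}
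where $\Z_+=\{0,1,2,\dots\}$. We study the continuous-time Markov chain (CTMC)
$\xi(t)$ whose only non-zero jump rates are
\begin{equation}\label{q}
q_{x,x+\bfe_i}=e^{U_i(x)},
\qquad\qquad
q_{x,x-\bfe_i}=1\quad\text{if }x_i>0 .
\end{equation}
The hard-core value $\beta=-\infty$ is allowed, with $0\cdot\infty=0$; the
state space for this case is specified in Section~\ref{SSrev}.

The model is due to Shcherbakov and Volkov~\cite{SV}, who obtained detailed
results for regular graphs and stars. Janson, Shcherbakov and
Volkov~\cite{JSV} then classified its long term behaviour for all graphs and
all parameters; see also the survey~\cite[Section 4]{Sh}. The aim of this note
is to give a simpler proof of their classification, Theorem~\ref{Tmain} below.

The proof in~\cite{JSV}, the only complete one that we know of, is a series of
thirteen lemmas based on electric networks. It has two substantial steps, and
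we replace both.

The first is transience for $\beta>0$ and $\alpha\le0\le\alpha+\beta\lambda_1$,
where $\lambda_1>0$ is the largest eigenvalue of $A$. In~\cite{JSV}, the ray
spanned by a Perron eigenvector is approximated by a lattice path, the path is
expanded in an eigenbasis, and the rounding errors are estimated, with
different arguments for $\alpha<0$ and $\alpha=0$. We use a greedy path
instead, which always takes the birth with the largest rate. A weighted
average of the exponents $U_j(x)$ is non-negative at every state, so the
largest exponent can be close to $0$ only if all of them are. This cannot
happen twice in a row, because a birth adds $\beta$ to the exponent of a
neighbour. Hence the invariant measure grows exponentially along the path
(Lemma~\ref{Lgreedy}). There is nothing to approximate, and neither $\alpha=0$
nor the critical value $\alpha+\beta\lambda_1=0$ needs separate treatment.

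The second step is recurrence for $\alpha=0$ and $\beta<0$, which is proved
in~\cite{JSV} by counting configurations according to their order statistics.
We observe instead that the vertices with $x_i>(Ax)_i$ form an independent
set, while each of the other coordinates is summed by a geometric series
(Lemma~\ref{Lnull}).

Network theory enters only through one classical pair of inequalities
(Lemma~\ref{LR}), which we prove. In particular, we need neither Rayleigh's
monotonicity law nor any prior result on simple random walk. Apart from
textbook facts about Markov chains and the Perron--Frobenius theorem, nothing
is assumed.

\begin{rem}
The network, its level sets, the use of a Perron eigenvector, the restriction
to an axis or to three non-adjacent vertices, and the quadratic bound in
Lemma~\ref{Lpos} all appear in~\cite{JSV}. The invariant measure, the
unweighted sum of the $U_i$, and the idea of looking at a vertex where $U_i$
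is largest (used there to study explosion) appear in~\cite{SV}. The use of
P\'olya's urn in Lemma~\ref{Lurn} is taken from Levin and Peres~\cite{LeP};
the resulting flow is that of Doyle and Snell~\cite[Section 2.4.7]{DS}. That
local maxima form an independent set is familiar from the probabilistic proof
of Tur\'an's theorem, see~\cite{AS}.
\end{rem}

\section{The main result}\label{Smain}

Write $e(G)$ for the number of edges of $G$, and $\lambda_1$ for the largest
eigenvalue of $A$. Thus $\lambda_1>0$ if $e(G)>0$, and $\lambda_1=0$
otherwise. A set of pairwise non-adjacent vertices is called
\emph{independent}, and $\kappa$ denotes the maximal size of such a set.

\begin{theorem}[{\cite[Theorem 2.3]{JSV}}]\label{Tmain}
For $\alpha\in\R$ and $\beta\in[-\infty,\infty)$, the CTMC $\xi(t)$ is
\begin{itemize}
\item[\rm(i)] positive recurrent if $\alpha<0$ and $\alpha+\beta\lambda_1<0$;
\item[\rm(ii)] null recurrent if $\alpha=0$ and one of the following holds:
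  \begin{itemize}
  \item[\rm(a)] $\beta<0$ and $\kappa\le2$,
  \item[\rm(b)] $\beta=0$ and $n\le2$,
  \item[\rm(c)] $\beta>0$, $e(G)=0$ and $n\le2$;
  \end{itemize}
\item[\rm(iii)] transient for every other choice of $\alpha$, $\beta$ and $G$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{Sprel}

\subsection{Reversibility}\label{SSrev}

For $x\in\Z_+^n$ let
\begin{equation}\label{W}
W(x):=\frac{\alpha}{2}\sum_{i=1}^n x_i(x_i-1)+\frac{\beta}{2}\innprod{Ax,x},
\qquad \mu(x):=e^{W(x)}.
\end{equation}
We take $\Omega:=\{x:\mu(x)>0\}$ as the state space. This is all of $\Z_+^n$
when $\beta$ is finite. When $\beta=-\infty$, it consists of the
configurations with independent support, as in~\cite{JSV}. Note that
$\mu(\bfo)=1$ and
\begin{equation}\label{step}
W(x+\bfe_i)=W(x)+U_i(x),\qquad x\in\Omega .
\end{equation}
Call $(y,x)$ an \emph{edge} if $x\in\Omega$ and $y=x-\bfe_i\in\Z_+^n$ for some
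$i$. Then $y\in\Omega$ too, and by \eqref{q} and \eqref{step},
\begin{equation}\label{balance}
\mu(y)q_{y,x}=\mu(x)q_{x,y}=\mu(x).
\end{equation}
So the chain is irreducible on $\Omega$, and $\mu$ is a reversible measure.

An irreducible recurrent CTMC does not explode, has a unique invariant measure
up to scaling, and is positive recurrent exactly when that measure is finite
\cite[Sections 2.7 and 3.5]{Norris}. Therefore, whenever $\xi(t)$ is
recurrent, it is positive recurrent if $\mu(\Omega)<\infty$ and null recurrent
if $\mu(\Omega)=\infty$.

\subsection{Two bounds from electric networks}\label{SSelectric}

Let $R$ be the expected total time that the chain started at $\bfo$ spends at
$\bfo$ (before explosion, if there is one). Each visit has mean duration
$1/n$, so the chain is recurrent if and only if $R=\infty$. Put
\[
S(x):=x_1+\dots+x_n,\qquad V_k:=\{x\in\Omega:S(x)=k\}.
\]
An \emph{increasing path} is a sequence $X_0=\bfo,X_1,X_2,\dots$ in $\Omega$
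all of whose increments belong to $\{\bfe_1,\dots,\bfe_n\}$; thus
$X_k\in V_k$.

The next lemma is classical. Its lower bound is that of
Nash-Williams~\cite{NW}, and its upper bound is the flow criterion of
T.~Lyons~\cite{Ly} applied to a random path; see \cite[Chapter 2]{LyP}. We
include the proof for completeness.

\begin{lemma}\label{LR}
For every random increasing path $(X_k)$,
\begin{equation}\label{bounds}
\frac1n\sum_{k=1}^\infty\frac1{\mu(V_k)}
\;\le\;R\;\le\;
\sum_{k=1}^\infty\sum_{x\in V_k}\frac{\P(X_k=x)^2}{\mu(x)} .
\end{equation}
In particular, $R\le\sum_{k\ge1}e^{-W(X_k)}$ for every deterministic
increasing path.
\end{lemma}

\begin{proof}
Fix $N\ge1$. Let $g(x)$ be the expected time that the chain started at $x$
spends at $\bfo$ before it leaves the finite set $\{S<N\}$. Then $g$ is
finite, $g=0$ on $\{S\ge N\}$, and $0<g(\bfo)\uparrow R$ as $N\to\infty$.
Conditioning on the first jump gives
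\[
\sum_y q_{x,y}\bigl(g(x)-g(y)\bigr)=\indic_{\{x=\bfo\}}
\qquad\text{if }S(x)<N .
\]
Multiply by $\mu(x)f(x)$, where $f$ is any function vanishing on $\{S\ge N\}$,
and sum over $x$. Writing $\nabla f:=f(y)-f(x)$ on the edge $(y,x)$, we obtain
from \eqref{balance}
\begin{equation}\label{green}
\sum_{(y,x)}\mu(x)\,\nabla f\,\nabla g=f(\bfo),
\qquad\text{and in particular}\qquad
\sum_{(y,x)}\mu(x)(\nabla g)^2=g(\bfo).
\end{equation}

For the lower bound take $f=\indic_{\{S<k\}}$ with $1\le k\le N$. Each $x$ is
the upper end of at most $n$ edges, so by the Cauchy--Schwarz inequality
\[
1=\Bigl(\sum_{(y,x):\,x\in V_k}\mu(x)\nabla g\Bigr)^2
\le n\mu(V_k)\sum_{(y,x):\,x\in V_k}\mu(x)(\nabla g)^2 .
\]
Divide by $n\mu(V_k)$, sum over $k\le N$, use \eqref{green}, and let
$N\to\infty$.

For the upper bound let $\theta(y,x)$ be the probability that the path uses
the edge $(y,x)$. The sum of $\nabla g$ along the path telescopes to
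$g(\bfo)$. Hence, by the Cauchy--Schwarz inequality and \eqref{green},
\[
g(\bfo)^2=\Bigl(\sum_{(y,x)}\theta(y,x)\nabla g\Bigr)^2
\le g(\bfo)\sum_{(y,x)}\frac{\theta(y,x)^2}{\mu(x)} .
\]
For $x\in V_k$ we have
$\sum_y\theta(y,x)^2\le\bigl(\sum_y\theta(y,x)\bigr)^2=\P(X_k=x)^2$.
Divide by $g(\bfo)$ and let $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{Spf}

We begin with transience, for which it suffices to exhibit a path that makes
the right-hand side of \eqref{bounds} finite.

\begin{lemma}\label{Lgreedy}
If $\beta>0$, $e(G)>0$ and $\alpha+\beta\lambda_1\ge0$, then $\xi(t)$ is
transient.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem there is a probability vector $v$ with
$Av=\lambda_1v$. Let $J:=\{j:v_j>0\}$ and $m(x):=\max_{j\in J}U_j(x)$. For
every $x\in\Z_+^n$,
\[
\sum_{j\in J}v_jU_j(x)=(\alpha+\beta\lambda_1)\innprod{v,x}\ge0 .
\]
It follows that $m(x)\ge0$. Bounding all but one of the $U_j(x)$ in the sum by
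$m(x)$, we also get $v_jU_j(x)\ge-m(x)$ for each $j\in J$.

Every $i\in J$ has a neighbour $j\in J$, since $(Av)_i=\lambda_1v_i>0$. For
such a pair,
\[
m(x+\bfe_i)\ge v_j\,m(x+\bfe_i)\ge v_jU_j(x+\bfe_i)
=v_jU_j(x)+\beta v_j\ge\beta v_j-m(x).
\]
Thus, with $c:=\beta\min_{j\in J}v_j>0$,
\begin{equation}\label{two}
m(x)+m(x+\bfe_i)\ge c\qquad\text{for all }x\in\Z_+^n,\ i\in J .
\end{equation}

Now let $X_0:=\bfo$ and $X_{k+1}:=X_k+\bfe_i$, where $i\in J$ is chosen with
$U_i(X_k)=m(X_k)$. By \eqref{step} and \eqref{two},
\[
W(X_k)=m(X_0)+\dots+m(X_{k-1})\ge c\lfloor k/2\rfloor ,
\]
so $R<\infty$ by Lemma~\ref{LR}.
\end{proof}

\begin{lemma}\label{Lurn}
If $\alpha=0$ and $\kappa\ge3$, then $\xi(t)$ is transient.
\end{lemma}

\begin{proof}
Label the vertices so that $\{1,2,3\}$ is independent. Then $\mu=1$ on the set
$T_k$ of configurations with $S=k$ that are supported on $\{1,2,3\}$, and
$|T_k|=\binom{k+2}2$. Let $(X_k)$ be P\'olya's urn, which moves from
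$x\in T_k$ to $x+\bfe_i$ with probability $(x_i+1)/(k+3)$, for $i=1,2,3$. By
induction $X_k$ is uniform on $T_k$, since the inductive hypothesis gives, for
every $x\in T_{k+1}$,
\[
\P(X_{k+1}=x)=\frac1{|T_k|}\sum_{i=1}^3\frac{x_i}{k+3}
=\frac1{|T_k|}\cdot\frac{k+1}{k+3}=\frac1{|T_{k+1}|}.
\]
Lemma~\ref{LR} now yields $R\le\sum_{k\ge1}1/|T_k|<\infty$.
\end{proof}

For recurrence it suffices, by the left-hand side of \eqref{bounds}, to show
that $\mu(V_k)=O(k)$.

\begin{lemma}\label{Lpos}
If $\alpha<0$ and $\alpha+\beta\lambda_1<0$, then $\xi(t)$ is positive
recurrent.
\end{lemma}

\begin{proof}
Put $\delta:=-\alpha-\max(\beta,0)\lambda_1>0$. Since
$0\le\innprod{Ax,x}\le\lambda_1\norm{x}^2$ on $\Z_+^n$, we have
$2W(x)\le\sum_i(|\alpha|x_i-\delta x_i^2)$, and so
\[
\mu(\Omega)\le\Bigl(\sum_{l=0}^\infty e^{(|\alpha|l-\delta l^2)/2}\Bigr)^n
<\infty .
\]
In particular $\mu(V_k)$ is bounded. Hence the chain is recurrent by
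Lemma~\ref{LR}, and positive recurrent because $\mu$ is finite.
\end{proof}

\begin{lemma}\label{Lnull}
If $\alpha=0$, $-\infty\le\beta<0$ and $\kappa\le2$, then $\xi(t)$ is null
recurrent.
\end{lemma}

\begin{proof}
The set $I(x):=\{i:x_i>(Ax)_i\}$ is independent, because two adjacent members
$i,j$ would satisfy $x_i>x_j>x_i$. Hence $|I(x)|\le2$. For $j\notin I(x)$ we
have $x_j(Ax)_j\ge x_j^2\ge x_j$. So, with $\rho:=e^{\beta/2}\in[0,1)$ and
$0^0=1$,
\[
\mu(x)=\rho^{\innprod{Ax,x}}\le\prod_{j\notin I(x)}\rho^{x_j}.
\]
Given a set $I$ with $|I|\le2$, and the coordinates outside $I$, there are at
most $k+1$ ways to complete them to a point of $V_k$. Summing over those
coordinates and over $I$, we get
\[
\mu(V_k)\le2^n(1-\rho)^{-n}(k+1).
\]
By Lemma~\ref{LR} the chain is recurrent. Finally, $\mu(k\bfe_1)=1$ for all
$k$, so $\mu(\Omega)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
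If $\alpha>0$, then the path $X_k=k\bfe_1$ has $W(X_k)=\alpha k(k-1)/2$, and
the chain is transient by Lemma~\ref{LR}.

If $\alpha<0$, then either $\alpha+\beta\lambda_1<0$ and Lemma~\ref{Lpos}
applies, or $\beta\lambda_1\ge|\alpha|>0$ and Lemma~\ref{Lgreedy} applies.

Let $\alpha=0$. For $\beta>0$ and $e(G)>0$, Lemma~\ref{Lgreedy} gives
transience. For $\beta<0$, Lemmas~\ref{Lurn} and~\ref{Lnull} give transience
if $\kappa\ge3$ and null recurrence if $\kappa\le2$. In the remaining cases
$\beta=0$ or $e(G)=0$, so the rates do not change if we delete all edges of
$G$ and set $\beta=-1$. The same two lemmas then apply with $\kappa=n$.
\end{proof}

\end{document}
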